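\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\bb}{\mathbf b}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\tz}{\tilde z}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Long-time turnpike estimates for kinetic mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the exponential turnpike property for confined mean field games in which the agents control their acceleration and the noise acts on the velocity alone. The coupling may be local or nonlocal and of any size, provided it is monotone up to a small defect. The confining force need not be a gradient or monotone. We also show that the ergodic system has exactly one solution and that the normalized value function converges exponentially fast as the horizon grows. The main tool is a horizon-independent oscillation estimate for kinetic Hamilton--Jacobi equations with bounded measurable data. It is obtained by doubling the variables in a rotated norm whose rotation is adapted to the distance between the two points.
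\end{abstract}

\tableofcontents

\section{Introduction}

We study the behavior, for a large horizon $T$, of the mean field game system
\begin{equation}\label{MFG}
\begin{cases}
-\partial_t u-\Delta_v u-v\cdot\nabla_y u+B(z)\cdot\nabla_v u+H(z,\nabla_v u)=F(m(t)),\\
\partial_t m-\Delta_v m+v\cdot\nabla_y m=\dive_v\big((B(z)+H_p(z,\nabla_v u))\,m\big),\\
m(0)=m_0,\qquad u(T)=u_T,
\end{cases}
\end{equation}
where $t\in(0,T)$ and $z=(v,y)\in\R^{2d}$. In the sense of Lasry and Lions \cite{LL}, it describes the equilibria of a population of agents who move according to
\[
dy_t=v_t\,dt,\qquad dv_t=(\alpha_t-B(v_t,y_t))\,dt+\sqrt2\,dW_t .
\]
Neither the control $\alpha$ nor the Brownian motion $W$ acts directly on the position. The turnpike problem asks whether, away from the two ends of the time interval, equilibria stay exponentially close to a solution $(\lambda,\bar u,\bar m)$ of the ergodic system
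\begin{equation}\label{ERG}
\begin{cases}
\lambda-\Delta_v\bar u-v\cdot\nabla_y\bar u+B(z)\cdot\nabla_v\bar u+H(z,\nabla_v\bar u)=F(\bar m),\\
-\Delta_v\bar m+v\cdot\nabla_y\bar m=\dive_v\big((B(z)+H_p(z,\nabla_v\bar u))\,\bar m\big),\qquad \int\bar m=1 .
\end{cases}
\end{equation}

Much is known when control and noise act in every direction. For monotone couplings on the torus, the turnpike property goes back to Cardaliaguet, Lasry, Lions and Porretta \cite{CLLP1,CLLP2}. The limit of the value function was identified in \cite{CP}, and mildly non-monotone local couplings were treated in \cite{CiP}. In the whole space there are results for weak interactions \cite{CCDE}, based on reflection coupling as in \cite{Con}, and for confined games with fractional diffusion \cite{EJP}. Displacement monotone games are studied in \cite{CM,CZ}.

For control on the acceleration, the literature is mostly about a fixed horizon; see \cite{AMMT} for deterministic games and \cite{Mim,AGM} for hypoelliptic ones. Some stationary hypoelliptic systems are solved in \cite{DF,FGT}. The closest long-time results are those of Cardaliaguet and Mendico \cite{CaMe}, who find the limit of the time-averaged value in the deterministic case, and the turnpike estimates of \cite{CCGR} for the kinetic Schr\"odinger problem, which has no interaction. To our knowledge, the turnpike problem for \eqref{MFG} was open outside the linear-quadratic setting, even for smoothing couplings. Three tools of the theory on the torus are missing. The Hamiltonian is not coercive in the full gradient, so the usual gradient bounds are unavailable. The monotonicity identity controls only $\nabla_v u$, so Poincar\'e's inequality does not apply. Finally, $\bar m$ is not bounded away from zero.

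We solve this problem with an idea of Forcillo and Porretta \cite{FP}. Extending \cite{Po}, they prove decay for linear kinetic Fokker--Planck equations by duality from a weighted oscillation estimate on the adjoint equation. That estimate is obtained by doubling the variables, in the manner of Ishii and Lions \cite{IL}, in a rotated norm $|v+c_1y|+c_2|y|$. It is the analytic form of the coupling of Eberle, Guillin and Zimmer \cite{EGZ}.

The estimate of \cite{FP} needs a Lipschitz drift, and the gain it produces vanishes as the two points approach each other. In \eqref{MFG} we can expect at first only $L^\infty$ bounds on $F(m)$ and on the optimal drift. Our new step is to treat the rotation as one more variable and to minimize over it. The resulting gauge behaves like $|v|+|y|^{1/2}$ near the origin, and its gain stays bounded below. It therefore absorbs bounded measurable terms. The outcome is the following theorem, whose notation is fixed in Section \ref{setting}.

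\begin{theorem}\label{main}
Assume \eqref{Blip}, \eqref{lyap}, \eqref{Flip} and one of the conditions {\rm(H1)}, {\rm(H2)}. For every $R>0$ there exist $\gamma_0,\omega,K>0$ such that the following holds whenever $F$ satisfies \eqref{mono} with $\gamma\le\gamma_0$, in particular whenever $F$ is monotone.
\begin{itemize}
\item[(i)] System \eqref{ERG} has a unique solution $(\lambda,\bar u,\bar m)$ with $\bar u(0)=0$.
\item[(ii)] Let $m_0$ be a probability density and $\|m_0\|_Y+\Lip(u_T)\le R$. For every $T>0$, system \eqref{MFG} has a unique solution $(u^T,m^T)$, and
\begin{equation}\label{turnpike}
\|m^T(t)-\bar m\|_X+[u^T(t)-\bar u]\le K\big(e^{-\omega t}+e^{-\omega(T-t)}\big)\qquad\forall t\in[0,T].
\end{equation}
\item[(iii)] Keep the initial and terminal data fixed as $T$ varies. There is a pair $(u^\infty,m^\infty)$ such that $(u^\infty-\lambda t,m^\infty)$ solves the equations in \eqref{MFG} on $[0,\infty)$ and, for $0\le t\le T/2$,
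\[
\big\|\vfi^{-1}\big(u^T(t)-\lambda(T-t)-u^\infty(t)\big)\big\|_\infty+\|m^T(t)-m^\infty(t)\|_X\le Ke^{-\omega T/2}.
\]
\end{itemize}
\end{theorem}

Here $\vfi\simeq1+|z|$ is a Lyapunov function. The norm of $X$ controls both the weighted total variation and the uniform norm. The seminorm $[\,\cdot\,]$ controls $\vfi^{-1}|\nabla_v\,\cdot\,|$, so \eqref{turnpike} includes the convergence of the optimal feedback.

Condition (H1) covers bounded controls, with local couplings of arbitrary growth. Condition (H2) covers quadratic and superquadratic Hamiltonians. It asks for a stronger form of confinement and for a coupling that is bounded or grows slowly. Neither condition requires strict monotonicity, strict convexity of $H$, large friction, or continuity of $H$ and $F$ in $z$. We do not treat a quadratic Hamiltonian together with a fast-growing local coupling.

Section \ref{setting} contains the assumptions and the notion of solution. The oscillation estimate is Theorem \ref{osc} in Section \ref{oscillation}. In Section \ref{smoothing} we combine it with short-time smoothing to obtain decay for the Fokker--Planck equation and bounds independent of $T$. Section \ref{longtime} proves Theorem \ref{main} and gives examples. Existence for a fixed horizon is proved in the Appendix.

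\section{Setting of the problem}\label{setting}

\subsection{Notation}

We write $\langle f,g\rangle=\int_{\R^{2d}}f\cdot g\,dz$ and $a\wedge b=\min(a,b)$, and we set
\[
\bb(z):=(-B(z),v),\qquad \cL:=-\Delta_v-\bb\cdot\nabla_z,\qquad |z|_\circ:=|v|+|y|^{1/2}.
\]
The formal adjoint of $\cL$ is $\cL^*$. With $\vfi$ as in \eqref{lyap} below, let $\|g\|_{r,k}:=\|\vfi^kg\|_{L^r(\R^{2d})}$. The spaces $X$ and $Y$ are defined by the norms
\[
\|g\|_X:=\|g\|_{1,1}+\|g\|_{\infty},\qquad \|g\|_Y:=\|g\|_{1,2}+\|g\|_{\infty,1}.
\]
For a continuous weight $V(z,\tz)\ge1$ we put
\[
[w]_V:=\sup_{z\ne\tz}\frac{|w(z)-w(\tz)|}{V(z,\tz)\,(|z-\tz|_\circ\wedge1)},
\]
so that $|\nabla_vw(z)|\le V(z,z)[w]_V$. We abbreviate $[w]:=[w]_{V_1}$, where $V_1(z,\tz):=\vfi(z)+\vfi(\tz)$. Constants denoted by $C$ may change from line to line. They never depend on $T$ or on the number $\gamma$ in \eqref{mono}.

\subsection{Assumptions and well-posedness}

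We assume that $B\in C^\infty(\R^{2d};\R^d)$ and
\begin{equation}\label{Blip}
|B(z)-B(\tz)|\le\ell_B(|v-\tilde v|+|y-\tilde y|).
\end{equation}
Confinement is expressed by a function $\vfi\in C^2(\R^{2d})$, $\vfi\ge1$, such that, for some $C,\kappa>0$,
\begin{equation}\label{lyap}
C^{-1}|z|\le\vfi\le C(1+|z|),\qquad |\nabla_v\vfi|+|D^2_v\vfi|\le C,\qquad \bb\cdot\nabla\vfi\le C-\kappa\vfi .
\end{equation}
The coupling $F$ maps probability densities in $X$ to $L^\infty(\R^{2d})$. For every $R$ there is $\ell_R$ such that
\begin{equation}\label{Flip}
\|F(m)\|_\infty\le\ell_R,\qquad\|F(m)-F(m')\|_\infty\le\ell_R\|m-m'\|_X\qquad\text{if }\|m\|_X,\|m'\|_X\le R.
\end{equation}
The defect of monotonicity is measured by a number $\gamma\ge0$ such that
\begin{equation}\label{mono}
\langle F(m)-F(m'),m-m'\rangle\ge-\gamma\|m-m'\|_X^2 .
\end{equation}
The Lasry--Lions condition is the case $\gamma=0$.

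The Hamiltonian is always measurable in $z$, convex and $C^1$ in $p$, with $H(z,0)=0$. A bounded function of $z$ can be moved into $F$. We require one of the following.
\begin{itemize}
\item[(H1)] $|H_p|\le M_0$, and $H_p$ is Lipschitz in $p$, uniformly in $z$.
\item[(H2)] $H_p$ is locally Lipschitz in $p$, uniformly in $z$. There are a locally Lipschitz function $H_0$ and exponents $q,\beta\ge0$ with $4dq\beta<1$ such that
\[
|H(z,p)-H_0(p)|\le M_0|p|,\qquad |H_p(z,p)|\le C(1+|p|)^q,\qquad \|F(m)\|_\infty\le C(1+\|m\|_\infty)^\beta .
\]
Moreover, for some symmetric positive definite matrix $Q$,
\begin{equation}\label{twopoint}
Q(z-\tz)\cdot(\bb(z)-\bb(\tz))\le C-|z-\tz|^2\qquad\forall z,\tz.
\end{equation}
\end{itemize}
Under (H2) we set $V_2(z,\tz):=(1+Q(z-\tz)\cdot(z-\tz))^{1/2}$. We let $[w]_*$ stand for $[w]_{V_1}$ under (H1) and for $[w]_{V_2}$ under (H2). In both cases $[w]\le C[w]_*\le C\Lip(w)$, and a bound on $[w]_*$ gives a uniform bound on $H_p(z,\nabla_vw)$.

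Let $P_t=e^{-t\cL}$ be the semigroup of the uncontrolled process and $\theta_t$ the flow of $\bb$. We use the following known estimate (\cite[Theorem 1.1]{CMPZ}, see also \cite{DM}). Under \eqref{Blip}, $P_t$ has a kernel $\Gamma_t(z,z')$ and, with $(\hat v,\hat y):=z'-\theta_t(z)$,
\begin{equation}\label{gauss}
\Gamma_t(z,z')+\sqrt t\,|\nabla_v\Gamma_t(z,z')|\le Ct^{-2d}\exp\Big(-\frac{|\hat v|^2}{Ct}-\frac{|\hat y|^2}{Ct^3}\Big),\qquad 0<t\le1 .
\end{equation}
For $t\le1$, the maps $\theta_t$ are uniformly bi-Lipschitz and $\vfi\circ\theta_t\simeq\vfi$. Hence the right-hand side of \eqref{gauss}, multiplied by any fixed power of $\vfi(z')/\vfi(z)$, is at most $Ct^{-2d}$ and has bounded integral in either variable. Set $P_t^*\dive_vG(z'):=-\langle\nabla_v\Gamma_t(\cdot,z'),G\rangle$. For $t\le1$, $|k|\le2$ and $r\in\{1,\infty\}$ we obtain
\begin{equation}\label{kernel}
\begin{gathered}
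\|P_tg\|_{\infty,k}+\sqrt t\,\|\nabla_vP_tg\|_{\infty,k}\le C\|g\|_{\infty,k},\qquad \|P_t^*g\|_{\infty,k}\le Ct^{-2d}\|g\|_{1,k},\\
\|P^*_tg\|_{r,k}\le C\|g\|_{r,k},\qquad \sqrt t\,\|P_t^*\dive_vG\|_{r,k}\le C\|G\|_{r,k}.
\end{gathered}
\end{equation}

The equations $-\partial_tw+\cL w=g$ and $\partial_t\mu+\cL^*\mu=\dive_vG$ will be understood through Duhamel's formulas
\begin{equation}\label{duhamel}
w(s)=P_{t-s}w(t)+\int_s^tP_{r-s}g(r)\,dr,\qquad
\mu(t)=P^*_{t-s}\mu(s)+\int_s^tP^*_{t-r}\dive_vG(r)\,dr\qquad(s<t).
\end{equation}
Here $w,g$ are bounded in $\|\cdot\|_{\infty,-1}$ and $\mu,G$ are bounded in $\|\cdot\|_{1,1}$. The equations then hold in distributions. By H\"ormander's theorem $P_tg$ is smooth for $t>0$, so \eqref{kernel} shows that $\nabla_vw$ is continuous before the terminal time. Inserting \eqref{duhamel} and using Fubini's theorem gives the duality identity
\begin{equation}\label{dual}
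\langle w(s),\mu(s)\rangle-\langle w(t),\mu(t)\rangle=\int_s^t\big(\langle g,\mu\rangle+\langle\nabla_vw,G\rangle\big)\,dr .
\end{equation}

By \eqref{kernel}, a contraction argument on short time intervals gives unique solvability of two auxiliary problems. The first is $-\partial_tw+\cL w+h(t,z,\nabla_vw)=0$ with a Lipschitz terminal datum, where $h(\cdot,\cdot,0)$ is bounded and $h$ is uniformly Lipschitz in $p$. Its solution is continuous and has bounded $\nabla_vw$. The second is
\begin{equation}\label{FPa}
\partial_tm+\cL^*m=\dive_v(a\,m),\qquad m(0)=m_0\in Y,
\end{equation}
with $a(t,z)$ bounded and measurable. Its solution is bounded in $Y$ and belongs to $C((0,T];X)$. If $m_0$ is a probability density, then $m(t)$ is the law of the process with control $\alpha=-a$, constructed by Girsanov's theorem. Indeed, this law satisfies Duhamel's formula by It\^o's formula, and Duhamel's formula has at most one solution bounded in total variation.

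\begin{definition}\label{sol}
A solution of \eqref{MFG} consists of a continuous function $u$ and a curve of probability densities $m\in C((0,T];X)$ such that $\sup_t\big([u(t)]_*+\|m(t)\|_Y\big)<\infty$, the data are attained, and both equations hold in the sense of \eqref{duhamel}. A triple $(\lambda,\bar u,\bar m)$ solves \eqref{ERG} if $(\bar u-\lambda t,\bar m)$ is such a solution on every bounded interval.
\end{definition}

\begin{theorem}\label{exist}
Assume \eqref{Blip}, \eqref{lyap}, \eqref{Flip} and either {\rm(H1)} or {\rm(H2)}. Then \eqref{MFG} has a solution for every $T>0$, every probability density $m_0\in Y$ and every Lipschitz $u_T$.
\end{theorem}

The proof is in the Appendix.

\section{Oscillation estimates}\label{oscillation}

\begin{definition}
A confining weight is a symmetric $C^2$ function $V(z,\tz)\ge1$ whose first and second derivatives in $(v,\tilde v)$ are bounded and which satisfies, for some $C,\kappa>0$,
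\[
|z-\tz|\le CV,\qquad \bb(z)\cdot\nabla_zV+\bb(\tz)\cdot\nabla_{\tz}V\le C-\kappa V .
\]
\end{definition}

The weight $V_1$ is confining by \eqref{lyap}, and $V_2$ is confining by \eqref{twopoint}.

\begin{theorem}\label{osc}
Assume \eqref{Blip}. Let $V$ be a confining weight, $M\ge0$, and $h:\R^d\to\R$ a Lipschitz function. Suppose that either $h=0$ or $V$ depends only on $z-\tz$. Let $u\in C([0,T]\times\R^{2d})$ have at most linear growth, with $\nabla_vu$ continuous for $0<t<T$. Assume that, in distributions,
\begin{equation}\label{ineq}
|-\partial_tu+\cL u+h(\nabla_vu)|\le M|\nabla_vu|+f(t)
\end{equation}
for a bounded function $f\ge0$. Then
\begin{equation}\label{oscest}
[u(t)]_V\le Ce^{-\omega(T-t)}[u(T)]_V+C\sup_{t<s<T}e^{-\omega(s-t)}f(s)\qquad\forall t\in[0,T),
\end{equation}
where $C,\omega>0$ depend only on $d,\ell_B,M$ and $V$. In particular, they do not depend on $h$.
\end{theorem}

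\subsection{A rotated gauge with variable rotation}

Fix
\[
A:=8(3M+1),\qquad\sigma:=\frac1{216A^2},\qquad\tau_0:=1\wedge\frac1{6\ell_B},
\]
and define
\begin{equation}\label{gauge}
\rho_\tau(z):=\Big|v+\frac y\tau\Big|+\frac{2|y|}\tau+A\tau+\sigma|v|^3\Big(\frac1\tau-\frac1{\tau_0}\Big),\qquad \rho(z):=\inf_{0<\tau\le\tau_0}\rho_\tau(z).
\end{equation}
The first two terms form a rotated norm as in \cite{EGZ,FP}. The term $A\tau$ forces the rotation $1/\tau$ to grow as $z\to0$. The cubic term keeps it from growing too fast near $\{y=0\}$. Couplings of the Kolmogorov process that change with the scale go back to \cite{BCK}.

\begin{lemma}\label{lemgauge}
The function $\rho$ is continuous, and
\begin{equation}\label{compare}
|v|+\max(|y|,|y|^{1/2})\le\rho(z)\le C(1+|z|),\qquad \rho(z)\le C|z|_\circ\ \text{ if }|z|_\circ\le\tau_0 .
\end{equation}
For $z\ne0$ the infimum is attained at some $\tau$. Fix such a $\tau$, put $\xi:=v+y/\tau$, and let $g\in\R^d$ satisfy $|g|\le2M+\ell_B(|v|+|y|)$. Let $\dot\rho$ be the right derivative of $s\mapsto\rho_\tau(v+sg,y+sv)$ at $s=0$.
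\begin{itemize}
\item[(i)] If $\xi=0$, then $\dot\rho\le-1$.
\item[(ii)] If $\xi\ne0$, the derivatives $\rho',\rho''$ of $s\mapsto\rho_\tau(v+2s\xi/|\xi|,y)$ at $s=0$ satisfy
\[
1\le\rho'\le3,\qquad\dot\rho+\rho''\le\Lambda(\rho^{-1/2}+\rho),
\]
where $\rho=\rho(z)$ and $\Lambda$ depends only on $M$ and $\ell_B$.
\end{itemize}
\end{lemma}

\begin{proof}
The lower bound in \eqref{compare} follows from $\rho_\tau\ge|v|+|y|/\tau+A\tau$. The upper bounds follow by taking $\tau=\tau_0$ and $\tau=|z|_\circ$. As $\tau\to0$, we have $\rho_\tau\to\infty$ locally uniformly in $\{z\ne0\}$. This gives attainment and continuity there, and continuity at $0$ follows from \eqref{compare}.

The one-sided derivatives of $\tau\mapsto|v+y/\tau|$ have modulus at most $|y|/\tau^2$. Comparing the minimizer with smaller and with larger values of $\tau$, we find
\begin{equation}\label{opt}
A\tau^2\le3|y|+\sigma|v|^3,\qquad\text{and}\qquad |y|+\sigma|v|^3\le A\tau^2\ \text{ if }\tau<\tau_0 .
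\end{equation}
Let $c(v)$ be the last term of $\rho_\tau$. If $\tau=\tau_0$, it vanishes identically. If $\tau<\tau_0$, then \eqref{opt} gives $|v|\le6A\tau^{2/3}$ and $\rho\le|v|+4A\tau\le10A\tau^{2/3}$. Also $|\nabla c|\le3\sigma|v|^2/\tau$ and $|D^2c|\le6\sigma|v|/\tau$. In both cases we conclude that
\begin{equation}\label{cubic}
|\nabla c(v)|\le\frac12,\qquad |D^2c(v)|\le\frac\rho\tau\le C(\rho^{-1/2}+\rho).
\end{equation}

(i) Here $v=-y/\tau$ and $y\ne0$. Put $r:=|y|/\tau^2$. The first inequality in \eqref{opt} gives $A\le3r+\sigma r^3$, which forces $r\ge A/4$. Along the given direction, the first term of $\rho_\tau$ has right derivative at most $|g|+r$, and the second has derivative $-2r$. Since $|g|\le2M+2\ell_B\tau r$,
\[
\dot\rho\le\tfrac32|g|-r\le3M+3\ell_B\tau_0r-r\le3M-\tfrac r2\le3M-\tfrac A8=-1 .
\]

(ii) With $e=\xi/|\xi|$ we have $\rho'=2+2\,\partial_ec$ and $\rho''=4\,\partial_e^2c$. Moreover $\dot\rho\le\frac32|g|+3|v|/\tau\le C(1+\rho/\tau)$. The claim follows from \eqref{cubic} and $1\le\rho^{-1/2}+\rho$.
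\end{proof}

\subsection{Decay of the oscillation seminorm}

\begin{proof}[Proof of Theorem \ref{osc}]
\emph{Step 1 (the test function).} For $L\ge1$ and $\vep\in(0,1]$ to be chosen, let
\[
\psi(r):=\int_0^re^{-L(2\sqrt s+s^2/2)}\,ds,\qquad \Psi(z,\tz):=\psi(\rho(z-\tz))\,(1+\vep V(z,\tz)).
\]
The function $\psi$ is bounded and increasing, and $\psi''=-L(r^{-1/2}+r)\psi'$. By \eqref{compare}, $\Psi$ is comparable to $V\,(|z-\tz|_\circ\wedge1)$.

Fix $z\ne\tz$ and $\alpha,\tilde\alpha\in\R^d$ of length at most $M$. Let $\tau,\xi$ be associated with $z-\tz$ by Lemma \ref{lemgauge}. Define $\Psi_\tau$ like $\Psi$, with $\rho_\tau$ in place of $\rho$. Then $\Psi_\tau\ge\Psi$, with equality at $(z,\tz)$.

Choose an orthonormal basis $(e_i)$ of $\R^d$ and let $\partial_i$ be the derivative along $(e_i,e_i)$ in the variables $(v,\tilde v)$. There is one exception: if $\xi\ne0$, we take $e_1=\xi/|\xi|$ and let $\partial_1$ act along $(e_1,-e_1)$. Thus the coupling is synchronous if $\xi=0$ and by reflection otherwise. Let $\partial_0$ be the right derivative along $(\bb(z)+(\alpha,0),\ \bb(\tz)+(\tilde\alpha,0))$, and set $\cA:=\partial_0+\sum_{i=1}^d\partial_i^2$. We claim that, for suitable $L,\vep,\omega$,
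\begin{equation}\label{gain}
\cA\Psi_\tau\le-\omega(1+\Psi)\qquad\text{at }(z,\tz).
\end{equation}

Since $V$ is confining, $\cA V\le C_1-\kappa V$ and $|\partial_1V|\le C_1$ for some constant $C_1$. If $\xi=0$, then $\rho_\tau(z-\tz)$ is constant along the directions of $\partial_1,\dots,\partial_d$, and
\[
\cA\Psi_\tau=(1+\vep V)\psi'\dot\rho+\vep\psi\,\cA V.
\]
If $\xi\ne0$, then
\[
\cA\Psi_\tau=(1+\vep V)\big(\psi'(\dot\rho+\rho'')+\psi''(\rho')^2\big)+2\vep\psi'\rho'\,\partial_1V+\vep\psi\,\cA V .
\]
Here $\psi,\psi',\psi''$ are evaluated at $\rho=\rho(z-\tz)$. Take $L:=\Lambda+6C_1+1$. In both cases Lemma \ref{lemgauge} gives
\[
\cA\Psi_\tau\le-\psi'(\rho)+\vep\psi(\rho)(C_1-\kappa V).
\]
On the set $\{\kappa V\le2C_1\}$, the distance $|z-\tz|$ is bounded, so $\rho\le r_*$ for some $r_*$. Choose $\vep$ with $\vep C_1\sup\psi\le\frac12\psi'(r_*)$. Then, at every point,
\[
\cA\Psi_\tau\le-\tfrac12\psi'(\rho)-\tfrac12\vep\kappa\,\psi(\rho)V .
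\]
Since $\inf(\psi+\psi')>0$, $V\ge1$ and $\Psi\le2\psi(\rho)V$, this proves \eqref{gain}.

\emph{Step 2 (doubling the variables).} It suffices to prove \eqref{oscest} at $t=0$, with $[u(T)]_V<\infty$. Let $k(t):=k_0e^{\omega t}$, where $k_0>0$ is such that
\[
u(T,z)-u(T,\tz)\le k(T)\Psi(z,\tz),\qquad f(t)\le\tfrac\omega4k(t).
\]
Any $k_0$ larger than $Ce^{-\omega T}[u(T)]_V+C\sup_se^{-\omega s}f(s)$ will do. We show that $u(t,z)-u(t,\tz)\le k(t)\Psi(z,\tz)$ for all $t$, which gives the theorem.

Let $\Pi:=e^{N(T-t)}(1+|z|^2)$, with $N$ so large that $-\partial_t\Pi+\cL\Pi\ge(M+\Lip(h))|\nabla_v\Pi|$. For $\eta>0$, the functions $u_1:=u-\eta\Pi$ and $u_2:=u+\eta\Pi$ satisfy
\begin{equation}\label{subsuper}
\begin{aligned}
\partial_tu_1+\Delta_vu_1+\bb\cdot\nabla u_1+M|\nabla_vu_1|&\ge h(\nabla_vu_1)-\tfrac\omega4k,\\
\partial_tu_2+\Delta_vu_2+\bb\cdot\nabla u_2-M|\nabla_vu_2|&\le h(\nabla_vu_2)+\tfrac\omega4k .
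\end{aligned}
\end{equation}
If the claim fails, then for small $\eta$ the function
\[
u_1(t,z)-u_2(t,\tz)-k(t)\Psi(z,\tz)-\eta/t
\]
has a positive maximum. Its maximum points form a compact subset of $\{0<t<T,\ z\ne\tz\}$.

Now replace $u_1,u_2$ by their mollifications in $(t,z)$. These satisfy \eqref{subsuper} up to errors $o(1)$ that tend to zero locally uniformly. Indeed, $\nabla_vu_i$ is continuous, and the commutator of the mollifier with $\bb\cdot\nabla$ tends to zero locally uniformly on continuous functions, by Friedrichs' lemma. The mollified function has a local maximum at a point $(t,z,\tz)$ in a fixed compact subset of $\{0<t<T,\ z\ne\tz\}$. This point remains a local maximum when $\Psi$ is replaced by $\Psi_\tau$.

Put $p:=\nabla_vu_1(t,z)$ and $\tilde p:=\nabla_vu_2(t,\tz)$. If $V$ depends only on $z-\tz$, translating both points shows that $p=\tilde p$. So $h(p)=h(\tilde p)$ under either hypothesis. Choose $\alpha,\tilde\alpha$ of length at most $M$ with $\alpha\cdot p=M|p|$ and $\tilde\alpha\cdot\tilde p=-M|\tilde p|$. For $U:=u_1(t,z)-u_2(t,\tz)$, maximality gives $\partial_tU\le\omega k\Psi$ and $\cA U\le k\,\cA\Psi_\tau$. Note that $\sum_{i\ge1}\partial_i^2U=\Delta_vu_1(t,z)-\Delta_vu_2(t,\tz)$. Subtracting the inequalities \eqref{subsuper} and using \eqref{gain}, we get
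\[
-\tfrac\omega2k-o(1)\le\partial_tU+\cA U\le\omega k\Psi-\omega k(1+\Psi)=-\omega k .
\]
This is impossible once the mollification parameter is small.
\end{proof}

\section{Smoothing and uniform bounds}\label{smoothing}

From now on the assumptions of Theorem \ref{exist} are in force. We need two short-time estimates. First, if $\partial_t\mu+\cL^*\mu=\dive_vG$, then \eqref{kernel} and \eqref{duhamel} give, for $0<\vep\le t\wedge1$ and $k\in\{0,1\}$,
\begin{equation}\label{ultra}
\|\mu(t)\|_{\infty,k}\le C\min\big\{\|\mu(t-\vep)\|_{\infty,k},\ \vep^{-2d}\|\mu(t-\vep)\|_{1,k}\big\}+C\sqrt\vep\sup_{(t-\vep,t)}\|G\|_{\infty,k}.
\end{equation}
Second, the weighted hypocoercivity estimate of \cite[Proposition 4.4 and Corollary 4.6]{FP}, applied with the weight $e^{Nt}(1+|z|^2)^{1/2}$ for large $N$, states that $\|\nabla_yP_tg\|_{\infty,-1}\le Ct^{-3/2}\|g\|_{\infty,-1}$ for $t\le1$. It is proved for continuous $g$ and extends to measurable $g$ by approximation. Together with \eqref{kernel} and $1\wedge(t^{-3/2}|y|)\le t^{-3/4}|y|^{1/2}$, it yields
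\begin{equation}\label{smooth}
[P_tg]\le Ct^{-3/4}\|g\|_{\infty,-1},\qquad0<t\le1 .
\end{equation}

As in \cite{FP}, smoothing and duality turn Theorem \ref{osc} into decay in weighted total variation.

\begin{proposition}\label{decay}
Let $|a|\le M$, and let $\mu$ solve $\partial_t\mu+\cL^*\mu=\dive_v(a\mu+G)$ with $\int\mu(0)=0$. There are $C,\omega>0$, depending on $M$, such that
\[
\|\mu(t)\|_{1,1}\le Ce^{-\omega t}\|\mu(0)\|_{1,1}+C\int_0^t\big(1+(t-s)^{-1/2}\big)e^{-\omega(t-s)}\|G(s)\|_{1,1}\,ds .
\]
\end{proposition}

\begin{proof}
Take $\zeta\in C_c^\infty$ with $|\zeta|\le\vfi$, and let $w$ solve $-\partial_sw+\cL w+a\cdot\nabla_vw=0$ with $w(t)=\zeta$. By \eqref{kernel} and the singular Gronwall lemma,
\[
\|w(s)\|_{\infty,-1}+\sqrt{t-s}\,\|\nabla_vw(s)\|_{\infty,-1}\le C\qquad\text{for }t-s\le1 .
\]
If $t>1$, then \eqref{duhamel} and \eqref{smooth} give $[w(t-1)]\le C+C\int_0^1r^{-3/4}(1-r)^{-1/2}dr\le C$. Theorem \ref{osc} then gives $[w(s)]\le Ce^{-\omega(t-s)}$ for $s\le t-1$. In all cases,
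\[
|w(0,z)-w(0,0)|\le Ce^{-\omega t}\vfi(z),\qquad |\nabla_vw(s,z)|\le C\big(1+(t-s)^{-1/2}\big)e^{-\omega(t-s)}\vfi(z).
\]
By \eqref{dual} and $\int\mu(0)=0$, we have $\langle\zeta,\mu(t)\rangle=\langle w(0)-w(0,0),\mu(0)\rangle-\int_0^t\langle\nabla_vw,G\rangle\,ds$. We conclude by taking the supremum over $\zeta$.
\end{proof}

\begin{lemma}\label{mbound}
Let $|a|\le M$ with $M\ge1$, and let $m$ solve \eqref{FPa} for a probability density $m_0\in Y$. Then
\[
\sup_t\|m(t)\|_\infty\le C(\|m_0\|_\infty+M^{4d}),\qquad\sup_t\|m(t)\|_Y\le C_M\|m_0\|_Y,
\]
where $C$ is independent of $M$. If $m$ does not depend on time, then $\|m\|_\infty\le CM^{4d}$ and $\|m\|_Y\le C_M$.
\end{lemma}

\begin{proof}
By \eqref{lyap}, $(-\cL-a\cdot\nabla_v)\vfi^2\le CM^2-\kappa\vfi^2$. It\^o's formula gives
\[
\|m(t)\|_{1,2}\le e^{-\kappa t}\|m_0\|_{1,2}+CM^2(1-e^{-\kappa t}).
\]
Next apply \eqref{ultra} with $G=am$ and $\vep=t\wedge cM^{-2}$, using the first entry of the minimum when $\vep=t$. For small $c$ the last term is at most $\frac12\sup_t\|m(t)\|_{\infty,k}$. Hence
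\[
\sup_t\|m(t)\|_{\infty,k}\le C\|m_0\|_{\infty,k}+CM^{4d}\sup_t\|m(t)\|_{1,k}.
\]
If $m$ is stationary, we use \eqref{ultra} only with $\vep=cM^{-2}$, and the term with $m_0$ does not appear. Taking $k=0$ and $k=1$ gives all the claims.
\end{proof}

\begin{proposition}\label{apriori}
For every $R$ there is $R'$, independent of $T$, such that every solution of \eqref{MFG} with $\|m_0\|_Y+\Lip(u_T)\le R$ satisfies
\begin{equation}\label{bound}
\sup_t\big([u(t)]_*+\|m(t)\|_Y\big)\le R' .
\end{equation}
The same bound holds for every solution of \eqref{ERG}.
\end{proposition}

\begin{proof}
Under (H1), Lemma \ref{mbound} bounds $m$ in $Y$, and \eqref{Flip} then bounds $F(m)$. Since $|H(z,p)|\le M_0|p|$, Theorem \ref{osc} with $V=V_1$ and $h=0$ bounds $[u]$.

Under (H2), $\nabla_vu$ is bounded, so $M:=1+\|H_p(\cdot,\nabla_vu)\|_\infty$ is finite. Let $\pi_N$ be the projection onto a ball $\{|p|\le N\}$ containing the range of $\nabla_vu$. Apply Theorem \ref{osc} with $V=V_2$, $h=H_0\circ\pi_N$ and the constant $M_0$. Its constants depend neither on $N$ nor on $M$. With Lemma \ref{mbound}, we get
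\begin{equation}\label{loop}
\sup_t[u(t)]_*\le C\big(R+\sup_t\|F(m(t))\|_\infty\big)\le C_RM^{4d\beta},\qquad \|H_p(\cdot,\nabla_vu)\|_\infty\le C_RM^{4dq\beta}.
\end{equation}
Since $4dq\beta<1$, this bounds $M$, and \eqref{bound} follows.

For \eqref{ERG}, we use the stationary part of Lemma \ref{mbound} and let $T\to\infty$ in \eqref{oscest}. The same argument then involves no initial or terminal datum.
\end{proof}

\section{Long-time behavior}\label{longtime}

Theorem \ref{main} follows from a stability estimate between any two equilibria. The strategy of combining linear decay with the Lasry--Lions identity on long subintervals, while allowing a small defect of monotonicity, comes from \cite{CiP}; see also \cite{CP,EJP}. Step 1 below replaces Poincar\'e's inequality and the lower bound on the density.

\begin{theorem}\label{stab}
For every $R'$ there are $\gamma_0,\omega,C>0$ with the following property. Assume \eqref{mono} with $\gamma\le\gamma_0$. Let $(u_i,m_i)$, $i=1,2$, solve the equations in \eqref{MFG} on $[0,T]$ and satisfy \eqref{bound}. Then $w:=u_1-u_2$ and $\mu:=m_1-m_2$ satisfy, for $0\le s\le t\le T$,
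\begin{align}
\|\mu(t)\|_X+[w(t)]&\le C\big(e^{-\omega t}\|\mu(0)\|_X+e^{-\omega(T-t)}[w(T)]\big),\label{stab1}\\
\|w(s)-w(t)\|_{\infty,-1}&\le C\big(e^{-\omega s}\|\mu(0)\|_X+e^{-\omega(T-t)}[w(T)]\big).\label{stab2}
\end{align}
\end{theorem}

\begin{proof}
Constants may depend on $R'$. Set $p_i:=\nabla_vu_i$, $a_i:=H_p(z,p_i)$, and
\[
G:=(a_1-a_2)m_2,\qquad D(t):=\int|a_1-a_2|^2m_2\,dz,\qquad E(t):=\|\mu(t)\|_X+[w(t)].
\]
For some $M$ depending on $R'$ we have $|a_i|\le M$ and
\begin{equation}\label{diffeq}
|-\partial_tw+\cL w|\le M|\nabla_vw|+C\|\mu(t)\|_X,\qquad\partial_t\mu+\cL^*\mu=\dive_v(a_1\mu+G).
\end{equation}
We have $|a_1-a_2|\le C\vfi\,[w]$ and $\|m_2\|_Y\le R'$. This gives the first bound below, and the Cauchy--Schwarz inequality gives the second:
\begin{equation}\label{G}
\|G(t)\|_X\le C[w(t)],\qquad\|G(t)\|_{1,1}^2\le CD(t).
\end{equation}
Let $2\nu$ be the smaller of the rates in Theorem \ref{osc} (for $V_1$) and Proposition \ref{decay}. Write $I(s,t):=(\int_s^tD)^{1/2}$.

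\emph{Step 1 (the dissipation controls the solution).} We claim that, for $s\le r\le t$,
\begin{equation}\label{step1}
E(r)\le C\big(e^{-\nu(r-s)}\|\mu(s)\|_X+e^{-\nu(t-r)}[w(t)]+I(s,t)\big).
\end{equation}
Let $k(r)$ be the expression in parentheses plus an arbitrary positive constant. Then $k(r')\le e^{\nu|r-r'|}k(r)$, and $S:=1+\sup_{[s,t]}\|\mu\|_X/k$ is finite. Theorem \ref{osc}, \eqref{diffeq} and \eqref{G} give
\begin{equation}\label{wS}
[w(r)]+\|G(r)\|_X\le CSk(r).
\end{equation}
Apply Proposition \ref{decay} on $[s,r]$, and fix $\delta\in(0,1)$. For times within $\delta$ of $r$, bound the integrand by \eqref{wS}. For earlier times, use the Cauchy--Schwarz inequality and the second bound in \eqref{G}. This gives
\begin{equation}\label{muS}
\|\mu(r)\|_{1,1}\le(C_\delta+C\sqrt\delta\,S)\,k(r).
\end{equation}
Now fix $\vep\in(0,1)$ and apply \eqref{ultra}, with weight exponent $0$, to the flux $a_1\mu+G$. If $r\ge s+\vep$, we use \eqref{muS} at time $r-\vep$. Otherwise we start from time $s$ and use the first entry of the minimum. Adding \eqref{muS} to the result, we find
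\[
\|\mu(r)\|_X\le C\big(\vep^{-2d}(C_\delta+\sqrt\delta\,S)+\sqrt\vep\,S\big)k(r).
\]
Choosing first $\vep$ and then $\delta$ small, we get $S\le C+S/2$. With \eqref{wS}, this proves \eqref{step1}.

\emph{Step 2 (monotonicity).} Let $J(t):=\langle w(t),\mu(t)\rangle$. Since $\mu$ has zero mass, $|J|\le C[w]\,\|\mu\|_X$. Identity \eqref{dual} gives
\[
J(s)-J(t)=\int_s^t\Big(\langle F(m_1)-F(m_2),\mu\rangle+\langle b_{21},m_1\rangle+\langle b_{12},m_2\rangle\Big)dr,
\]
where $b_{ij}:=H(z,p_i)-H(z,p_j)-a_j\cdot(p_i-p_j)\ge0$.

Let $\ell$ be a Lipschitz constant of $H_p$ in $p$. Under (H2) we take it on the ball of radius $3R'$, which contains all the points used next. The convex function $p\mapsto H(z,p)-a_2\cdot p$ is minimal at $p_2$. Its value at $p_1-(a_1-a_2)/\ell$ is lower than its value at $p_1$ by at least $|a_1-a_2|^2/(2\ell)$. Hence $b_{12}\ge|a_1-a_2|^2/(2\ell)$. With $\bar E:=\sup_{[s,t]}E$, condition \eqref{mono} now yields
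\[
I(s,t)^2\le C\bar E\big(\|\mu(s)\|_X+[w(t)]\big)+C\gamma(t-s)\bar E^2 .
\]
Combine this with \eqref{step1} and Young's inequality. There is $\vep_0>0$ such that
\begin{equation}\label{step2}
\sup_{[s,t]}E+I(s,t)\le C\big(\|\mu(s)\|_X+[w(t)]\big)\qquad\text{whenever }\gamma(t-s)\le\vep_0 .
\end{equation}

\emph{Step 3 (exponential rate).} For an integer $n$ to be chosen, set $\Theta:=2n^2$ and $\gamma_0:=\vep_0/(2\Theta)$. Fix $r\in[0,T]$, and let $E^*(r)$ be the supremum of $E$ on $[r-\Theta,r+\Theta]\cap[0,T]$.

Suppose $r+\Theta\le T$. By \eqref{step2}, $I(r,r+\Theta)\le CE^*(r)$. Divide $[r,r+\Theta]$ into $n$ intervals of length $2n$. On one of them, $I\le Cn^{-1/2}E^*(r)$. By \eqref{step1}, its midpoint $r_+$ satisfies
\[
E(r_+)\le C(e^{-\nu n}+n^{-1/2})E^*(r).
\]
If $r+\Theta>T$, set $r_+:=T$. Define $r_-\le r$ in the same way, with $r_-:=0$ if $r<\Theta$. Apply \eqref{step2} on $[r_-,r_+]$ and fix $n$ large. We obtain
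\[
E(r)\le\tfrac12E^*(r)+C\big(\mathbf 1_{\{r<\Theta\}}\|\mu(0)\|_X+\mathbf 1_{\{r>T-\Theta\}}[w(T)]\big).
\]
Define $\omega$ by $e^{\omega\Theta}=3/2$, and let $\tilde k(r):=e^{-\omega r}\|\mu(0)\|_X+e^{-\omega(T-r)}[w(T)]+\eta$ with $\eta>0$. The last inequality gives $\sup E/\tilde k\le\frac34\sup E/\tilde k+C$. Letting $\eta\to0$ proves \eqref{stab1}.

Finally, let $0\le t-s\le1$. Duhamel's formula for $w-w(t,0)$, with \eqref{diffeq} and \eqref{kernel}, gives $\|w(s)-w(t)\|_{\infty,-1}\le C\sup_{[s,t]}E$. Summing over consecutive unit intervals and using \eqref{stab1} proves \eqref{stab2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may enlarge $R$ so that some data satisfy the bound in (ii). Let $R'$ be given by Proposition \ref{apriori}, and $\gamma_0,\omega$ by Theorem \ref{stab}.

(i) By Theorem \ref{exist}, there are solutions $(u_n,m_n)$ on $[-n,n]$ with fixed data. Subtract a constant so that $u_n(0,0)=0$. By \eqref{stab1} and \eqref{stab2}, $m_n$ is Cauchy in $X$ and $u_n$ is Cauchy for $\|\cdot\|_{\infty,-1}+[\,\cdot\,]$, locally uniformly in time. We can thus pass to the limit in Duhamel's formulas. The limit $(u,m)$ is a solution on $\R$ satisfying \eqref{bound}.

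Given two solutions on $\R$ satisfying \eqref{bound}, apply Theorem \ref{stab} on $[-n,n]$ and let $n\to\infty$. Their densities coincide, and their value functions differ by a constant independent of $(t,z)$. We apply this to $(u,m)$ and its time translates. It follows that $m\equiv\bar m$ and $u(t+s,z)-u(t,z)=c(s)$. The function $c$ is additive and continuous, so $u=\bar u-\lambda t$. This proves existence. The same observation proves uniqueness, because every solution of \eqref{ERG} satisfies \eqref{bound}.

(ii) Existence is Theorem \ref{exist}. Uniqueness follows from \eqref{stab1} and \eqref{stab2}. Estimate \eqref{turnpike} is \eqref{stab1} for the solutions $(u^T,m^T)$ and $(\bar u-\lambda t,\bar m)$.

(iii) Put $\hat u^T(t):=u^T(t)-\lambda(T-t)$, and let $T'\ge T$ and $t\le T/2$. We write $\approx$ for equality up to $Ce^{-\omega T/2}$ in the norm $\|\cdot\|_{\infty,-1}$. Three applications of \eqref{stab2} give
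\begin{align*}
\hat u^{T'}(t)-\hat u^T(t)&\approx\hat u^{T'}(T/2)-\hat u^T(T/2),\\
\hat u^{T'}(T/2)&\approx\hat u^{T'}(T'-T/2),\\
\hat u^{T'}(T'-T/2)&\approx\hat u^T(T/2).
\end{align*}
The first compares the two solutions on $[0,T]$, where $\mu(0)=0$. The second compares $u^{T'}$ with the stationary solution on $[0,T']$. The third compares $u^{T'}(\cdot+T'-T)$ with $u^T$ on $[0,T]$, where $w(T)=0$. Together they give $\hat u^{T'}(t)\approx\hat u^T(t)$. By \eqref{stab1}, we also have $\|m^{T'}(t)-m^T(t)\|_X+[u^{T'}(t)-u^T(t)]\le Ce^{-\omega T/2}$. So the family is Cauchy at the stated rate, and its limit solves the equations as in (i).
\end{proof}

\begin{remark}
Consider the master field $U^T(z,m_0):=u^T(0,z)$. Part (iii) says that $U^T-\lambda T$ converges exponentially fast, uniformly for $m_0$ in the given ball of $Y$. This is a kinetic counterpart of the limit found in \cite{CP}. Estimate \eqref{stab2} with $s=0$ and $t=T$ also gives $\|U^T(\cdot,m_0)-U^T(\cdot,m_0')\|_{\infty,-1}\le C\|m_0-m_0'\|_X$, with $C$ independent of $T$.
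\end{remark}

\subsection{Examples}

Consider the coupling
\[
F(m)(z)=f(z,m(z))+(\chi*m)(z).
\]
Here $\chi$ is a bounded positive semidefinite kernel. The function $f$ is measurable, $f(\cdot,0)$ is bounded, and $f(z,\cdot)$ is nondecreasing and locally Lipschitz on $[0,\infty)$, uniformly in $z$. Then \eqref{Flip} holds, and \eqref{mono} holds with $\gamma=0$.

\begin{corollary}
For this coupling and any friction $\varsigma>0$, the conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{itemize}
\item[(a)] $B=\varsigma v+\nabla\Phi(y)$, where $\Phi$ is smooth, $D^2\Phi$ is bounded and $\nabla\Phi(y)\cdot y\ge c|y|^2-C$ for some $c>0$; and $H(p)=\max_{|\alpha|\le M_0}(\alpha\cdot p-\frac12|\alpha|^2)$. The growth of $f$ is arbitrary.
\item[(b)] $B=\varsigma v+\Sigma y$, where $\Sigma$ is symmetric positive definite; $H(z,p)=\frac12|p|^2+b(z)\cdot p$, where $b$ is bounded and measurable; and $|f(z,m)|\le C(1+m)^\beta$ with $0\le\beta<\frac1{4d}$.
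\end{itemize}
They persist if $\vep\,\chi_1*m$ is added to $F$, where $\chi_1$ is any bounded kernel and $|\vep|$ is small in terms of $R$.
\end{corollary}

\begin{proof}
In case (a), condition (H1) holds. We use the classical function
\[
\vfi^2=C_0+\Phi(y)+\tfrac12|v|^2+\delta\,v\cdot y;
\]
compare \cite[Lemma 5.4]{FP}. For $\delta$ small and $C_0$ large, $\vfi^2\simeq1+|z|^2$ and
\[
\bb\cdot\nabla\vfi^2=-(\varsigma-\delta)|v|^2-\delta\varsigma\,v\cdot y-\delta\,y\cdot\nabla\Phi\le C-c'|z|^2
\]
for some $c'>0$. This gives \eqref{lyap}.

In case (b), \eqref{lyap} follows in the same way. The field $\bb$ is linear and its eigenvalues have negative real part, so Lyapunov's matrix equation provides $Q$ in \eqref{twopoint}. Thus (H2) holds with $q=1$.

For $|\vep|\le1$, the added term preserves \eqref{Flip} and the growth bound with uniform constants. It gives \eqref{mono} with $\gamma=|\vep|\,\|\chi_1\|_\infty$.
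\end{proof}

In case (b) the total force is $-(\varsigma v+\Sigma y+b(z))$. It may be nonconservative, or derive from a potential with any finite number of wells of any depth.

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $\mathcal K$ be the ball of radius $M\ge1$ in $L^\infty((0,T)\times\R^{2d};\R^d)$. It is convex, and it is compact and metrizable in the weak-$*$ topology. For $a\in\mathcal K$, let $m$ solve \eqref{FPa}, and let $u$ solve
\[
-\partial_tu+\cL u+H(z,\nabla_vu)=F(m(t)),\qquad u(T)=u_T .
\]
Under (H1) this problem is solvable because $H$ is Lipschitz in $p$. Under (H2) we first solve it with $H(z,\pi_Np)$ in place of $H$. Theorem \ref{osc} bounds $\nabla_vu$ independently of $N$, so the truncation is inactive for large $N$. In both cases Theorem \ref{osc} gives $\sup_t[u(t)]_*<\infty$.

Set $\mathcal T(a):=H_p(\cdot,\nabla_vu)$. For large $M$, the map $\mathcal T$ sends $\mathcal K$ into itself. This is clear under (H1). Under (H2) it follows from \eqref{loop}, whose derivation only used that the drift in the equation for $m$ is bounded by $M$.

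To prove continuity, let $a_n\to a$ weakly-$*$, with corresponding solutions $(u_n,m_n)$ and $(u,m)$. Then
\[
m_n(t)-m(t)=\int_0^tP^*_{t-s}\dive_v\big(a_n(m_n-m)\big)\,ds+e_n(t),
\]
where
\[
e_n(t,z'):=-\int_0^t\!\!\int\nabla_v\Gamma_{t-s}(z,z')\cdot(a_n-a)(s,z)\,m(s,z)\,dz\,ds .
\]
By the kernel bounds and weak-$*$ convergence, $e_n(t,z')\to0$ pointwise. Moreover, $|e_n(t,\cdot)|$ is dominated by a fixed function whose norm $\|\cdot\|_{1,1}$ is bounded on $[0,T]$. Dominated convergence and the singular Gronwall lemma give $\|m_n(t)-m(t)\|_{1,1}\to0$ for every $t$. By \eqref{ultra}, $\limsup_n\|m_n(t)-m(t)\|_\infty\le C\sqrt\vep$ for all small $\vep$. So $m_n(t)\to m(t)$ in $X$, and $F(m_n(t))\to F(m(t))$ in $L^\infty$, boundedly in $t$.

Duhamel's formula now gives
\[
\|\nabla_v(u_n-u)(t)\|_\infty\le C_T\int_t^T\frac{\|\nabla_v(u_n-u)(s)\|_\infty+\|F(m_n(s))-F(m(s))\|_\infty}{\sqrt{s-t}}\,ds .
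\]
By Gronwall's lemma again, $\nabla_vu_n(t)\to\nabla_vu(t)$ uniformly for every $t$. Hence $\mathcal T(a_n)\to\mathcal T(a)$ weakly-$*$. The Schauder--Tychonoff theorem provides a fixed point of $\mathcal T$, and the associated pair $(u,m)$ solves \eqref{MFG}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AMMT} Y. Achdou, P. Mannucci, C. Marchi, N. Tchou, \emph{Deterministic mean field games with control on the acceleration}, NoDEA 27 (2020).
\bibitem{AGM} D. Ambrose, M. Griffin-Pickering, A. M\'esz\'aros, \emph{Kinetic-type mean field games with non-separable local Hamiltonians}, J. London Math. Soc. (2025).
\bibitem{BCK} G. Ben Arous, M. Cranston, W. Kendall, \emph{Coupling constructions for hypoelliptic diffusions: two examples}, Proc. Sympos. Pure Math. 57 (1995).
\bibitem{CLLP1} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, \emph{Long time average of mean field games}, Netw. Heterog. Media 7 (2012).
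\bibitem{CLLP2} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, A. Porretta, \emph{Long time average of mean field games with a nonlocal coupling}, SIAM J. Control Optim. 51 (2013).
\bibitem{CaMe} P. Cardaliaguet, C. Mendico, \emph{Ergodic behavior of control and mean field games problems depending on acceleration}, Nonlinear Anal. 203 (2021).
\bibitem{CP} P. Cardaliaguet, A. Porretta, \emph{Long time behavior of the master equation in mean field game theory}, Anal. PDE 12 (2019).
\bibitem{CCDE} A. Cecchin, G. Conforti, A. Durmus, K. Eichinger, \emph{The exponential turnpike phenomenon for mean field game systems: weakly monotone drifts and small interactions}, Electron. J. Probab. (2026).
\bibitem{CMPZ} P.-E. Chaudru de Raynal, S. Menozzi, A. Pesce, X. Zhang, \emph{Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients}, Bull. Sci. Math. 183 (2023).
\bibitem{CCGR} A. Chiarini, G. Conforti, G. Greco, Z. Ren, \emph{Entropic turnpike estimates for the kinetic Schr\"odinger problem}, Electron. J. Probab. 27 (2022).
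\bibitem{CM} M. Cirant, A. M\'esz\'aros, \emph{Long time behavior and stabilization for displacement monotone mean field games}, arXiv preprint (2024).
\bibitem{CiP} M. Cirant, A. Porretta, \emph{Long time behavior and turnpike solutions in mildly non-monotone mean field games}, ESAIM Control Optim. Calc. Var. 27 (2021).
\bibitem{CZ} A. Cohen, A. Zitridis, \emph{Turnpike estimates and limiting behavior for $N$-player differential games under displacement monotonicity}, arXiv:2611.31906.
\bibitem{Con} G. Conforti, \emph{Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton--Jacobi--Bellman equations}, Ann. Appl. Probab. 33 (2023).
\bibitem{DM} F. Delarue, S. Menozzi, \emph{Density estimates for a random noise propagating through a chain of differential equations}, J. Funct. Anal. 259 (2010).
\bibitem{DF} F. Dragoni, E. Feleqi, \emph{Ergodic mean field games with H\"ormander diffusions}, Calc. Var. Partial Differential Equations 57 (2018).
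\bibitem{EGZ} A. Eberle, A. Guillin, R. Zimmer, \emph{Couplings and quantitative contraction rates for Langevin dynamics}, Ann. Probab. 47 (2019).
\bibitem{EJP} O. Ersland, E. Jakobsen, A. Porretta, \emph{Long time behaviour of mean field games with fractional diffusion}, arXiv preprint (2025).
\bibitem{FGT} E. Feleqi, D. Gomes, T. Tada, \emph{Hypoelliptic mean-field games: a case study}, Minimax Theory Appl. 5 (2020).
\bibitem{FP} N. Forcillo, A. Porretta, \emph{Long-time contractivity estimates for kinetic Kolmogorov--Fokker--Planck equations}, arXiv preprint (October 2025).
\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).
\bibitem{Mim} N. Mimikos-Stamatopoulos, \emph{Weak and renormalized solutions to a hypoelliptic mean field games system}, SIAM J. Math. Anal. 56 (2024).
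\bibitem{Po} A. Porretta, \emph{Decay rates of convergence for Fokker--Planck equations with confining drift}, Adv. Math. 436 (2024).
\end{thebibliography}

\end{document}
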